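\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Marcinkiewicz multipliers for the Kohn Laplacian]
{Marcinkiewicz multipliers for the Kohn Laplacian on a Shilov boundary:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A55, 32W10, 42B15, 42B20}
\keywords{Kohn Laplacian, Marcinkiewicz multiplier, Journ\'e class, wave equation}

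\begin{abstract}
Chen, Cowling, Hu and Li state that a joint spectral multiplier of two Kohn
Laplacians, with mixed Sobolev regularity $\sigma_k>(Q_k+3)/2$, is a product
Calder\'on--Zygmund operator and hence bounded on $L^p$. We show that the
pointwise kernel bounds in this statement can fail for every pair of upper
dimensions except $Q_1=Q_2=4$, and we prove the statement for that pair. In all
dimensions, one short argument gives $L^p$ boundedness and the integral form of
the kernel bounds for $\sigma_k>(Q_k+1)/2$, and the pointwise bounds for
$\sigma_k>Q_k+1/2$. The last exponent cannot be lowered by more than $1$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

For $k=1,2$, let $P^{(k)}$ be a real polynomial on $\C$ that is subharmonic but
not harmonic, and let $M^{(k)}$ be the boundary of
$\{(z,w)\in\C^2:\Im w>P^{(k)}(z)\}$. The product of these two domains has Shilov
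boundary $\widetilde M=M^{(1)}\times M^{(2)}$, on which Nagel and Stein
\cite{NS1} developed a theory of singular integrals. Each factor has a control
metric, an upper dimension $Q_k\in\{4,6,8,\dots\}$, and a Kohn Laplacian
$L_k=\Box_b^{(k)}$. We are concerned with the operators $m(L_1,L_2)$ given by
the joint spectral theorem.

For Euclidean Laplacians, such operators were treated by Gundy and Stein
\cite{GS} with square functions. Chen, Duong, Li, Ward and Yan \cite{CDLWY}
used product Hardy spaces to handle operators with Gaussian heat kernel bounds.
The Kohn Laplacian does not satisfy those bounds, because of its large null
space. On a single compact boundary, Street \cite[Theorem 2.8]{Str} nevertheless
obtained $L^p$ bounds for multipliers with more than $(Q+1)/2$ derivatives in
$L^2$.

Chen, Cowling, Hu and Li \cite{CCHL} considered the product case under the
following conditions. Fix $\eta\in C_0^\infty(\R)$ supported in $[1/2,2]$ and
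equal to $1$ near $1$. Let $W^{(\sigma_1,\sigma_2),2}$ be the Hilbert tensor
product of $W^{\sigma_1,2}(\R)$ and $W^{\sigma_2,2}(\R)$. The function
$m:[0,\infty)^2\to\C$ is to satisfy
\begin{gather}
\sup_{t_1,t_2>0}\|(\eta\otimes\eta)\,m(t_1\cdot,t_2\cdot)\|_{W^{(\sigma_1,\sigma_2),2}}<\infty,
\label{con1}\\
\sup_{t>0}\|\eta\,m(t\cdot,0)\|_{W^{\sigma_1,2}}
+\sup_{t>0}\|\eta\,m(0,t\cdot)\|_{W^{\sigma_2,2}}<\infty.
\label{con2}
\end{gather}
As usual, $m$ is taken to be the continuous representative on the open quadrant
and on each open half-axis. Theorem 1.1 of \cite{CCHL} asserts that, if
$\sigma_k>(Q_k+3)/2$, then $m(L_1,L_2)$ is a product Calder\'on--Zygmund
operator of Journ\'e type in the sense of \cite{HLL}, and hence is bounded on
$L^p$ for $1<p<\infty$.

\emph{That assertion is false in general, so it cannot be proved at full
strength.} What fails is the pointwise bound on the kernel. We prove the
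following corrected version, in which the ``integral sense'' means that
H\"ormander-type conditions replace the pointwise ones (see Section 2).

\begin{theorem}\label{main}
Let $m$ satisfy \eqref{con1} and \eqref{con2}, and put $T=m(L_1,L_2)$.

\noindent{\rm(i)} If $\sigma_k>(Q_k+1)/2$ for $k=1,2$, then $T$ is bounded on
$L^p(\widetilde M)$ for $1<p<\infty$, and is a product Calder\'on--Zygmund
operator in the integral sense.

\noindent{\rm(ii)} Suppose that, for each $k$, either $\sigma_k>Q_k+1/2$, or
$Q_k=4$ and $\sigma_k>3$. Then $T$ is also a product Calder\'on--Zygmund
operator in the sense of \cite{HLL}.
\end{theorem}

\begin{theorem}\label{counter}
Let $P^{(1)}(z)=(\Re z)^\nu/\nu$ with $\nu\geq4$ even, so that $Q_1=\nu+2$, and
let $M^{(2)}$ be arbitrary. If $1/2<\sigma_1<Q_1-1/2$, then some $m$ satisfies
\eqref{con1} and \eqref{con2} for every $\sigma_2$, although $m(L_1,L_2)$ is not
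a product Calder\'on--Zygmund operator in the sense of \cite{HLL}.
\end{theorem}

\begin{remark}
Since $(Q+3)/2<Q-1/2$ when $Q>4$, Theorem \ref{counter} refutes the assertion of
\cite{CCHL} for every pair $(Q_1,Q_2)\neq(4,4)$. For example, take $\nu=4$ and
$\sigma_1=5$. For the pair $(4,4)$, Theorem \ref{main} proves the assertion in
full. In all dimensions, it proves the $L^p$ conclusion with one derivative
fewer in each variable, as anticipated in \cite[Remark 1.3]{CCHL}. We do not
locate the exact pointwise threshold in $[Q-1/2,Q+1/2]$ for $Q>4$.
\end{remark}

\begin{remark}
There is a corresponding gap in \cite{CCHL}. Its Propositions 3.7 and 3.8 assume
$N_1>Q_1/2+\max(|\alpha|,|\beta|)$, but their proofs apply Lemma 3.5 of that
paper, which requires twice this lower bound.
\end{remark}

The idea of the proof is to collect the regularised wave kernels of one factor,
at all times and scales, together with the Szeg\H{o} kernel, into one
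vector-valued kernel $U$. It does not depend on $m$. The hypotheses on $m$ give
a bounded bilinear form, and the kernel of $T$ is this form applied to
$U^{(1)}$ and $U^{(2)}$. All kernel estimates therefore take place on one
factor. This removes the Fourier truncations and the two-parameter case analysis
of \cite{CCHL}, and it needs no product Hardy spaces or product
Calder\'on--Zygmund theorem. We use no result of \cite{CCHL}.

The ingredients have well-known sources. The wave method goes back to
\cite{CGT}, and was developed by Sikora \cite{Si} and, for $\Box_b$, by Street
\cite{Str}. Weighted $L^2$ averages of wave operators are used to characterise
H\"ormander calculi by Kriegler and Weis \cite{KW}. Martini \cite{Ma} obtains
product estimates by tensoring Hilbert space estimates. Our $L^p$ step follows
the square function scheme of \cite{GS,NS1}. The wave packets in the
counterexample are of the kind studied by Colin de Verdi\`ere and Letrouit
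\cite{CL} for the Martinet sub-Laplacian.

Section 2 lists the definitions and the results that we quote. Section 3
constructs and estimates $U$. Sections 4 and 5 prove the two theorems. We write
$a\lesssim b$ when $a\leq Cb$ with $C$ independent of points, scales and times,
and $a\sim b$ when the reverse inequality also holds.

\section{Preliminaries}

We drop the index $k$ when dealing with one factor. Identify $M$ with
$\C\times\R$, carrying Lebesgue measure, and put
\[
\bar Z=\partial_{\bar z}-iP_{\bar z}\,\partial_t=X_1+iX_2,
\qquad L=\Box_b=\bar Z^*\bar Z.
\]
For a holomorphic polynomial $H$, the substitution $t\mapsto t+\Im H(z)$ removes
a term $\Re H$ from $P$. So we assume that $P$ contains no pure powers of $z$ or
$\bar z$. Its degree is then even, and $Q=\deg P+2$. Let $\rho$ be the control
distance of the real vector fields $X_1,X_2$, let $V(x,r)$ be the volume of the
ball with centre $x$ and radius $r$, and put $V(x,y)=V(x,\rho(x,y))$.

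Let $K$ be defined off the diagonal of $M\times M$, with values in a normed
space, and fix $\varepsilon\in(0,1]$. Writing $h=\rho(y,y')$, consider the
conditions
\begin{gather}
\|K(x,y)\|\leq\frac{C}{V(x,y)},\qquad
\|K(x,y)-K(x,y')\|\leq\frac{C\,(h/\rho(x,y))^{\varepsilon}}{V(x,y)}
\quad\text{if }2h\leq\rho(x,y);\label{P}\\
\int_{R\leq\rho(x,y)\leq2R}\|K(x,y)\|\,dx\leq C,\qquad
\int_{\rho(x,y)\geq\gamma h}\|K(x,y)-K(x,y')\|\,dx\leq C\gamma^{-\varepsilon},
\label{I}
\end{gather}
where $R>0$ and $\gamma\geq2$ are arbitrary. We call $K$ a
\emph{Calder\'on--Zygmund kernel in the pointwise sense} if it is continuous and
both $K$ and its transpose satisfy \eqref{P}. We call it one \emph{in the
integral sense} if it is measurable and both satisfy \eqref{I}. The first
property implies the second, by summing over dyadic annuli.

A \emph{Calder\'on--Zygmund operator} is an $L^2$-bounded operator represented
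by such a scalar kernel on test functions with disjoint supports. Its norm
$\|\cdot\|_{CZ}$ is the operator norm plus the best constant $C$.

A bounded operator $T$ on $L^2(\widetilde M)$ is a \emph{product
Calder\'on--Zygmund operator} if the following holds, and holds also with the
factors exchanged. There is a Calder\'on--Zygmund kernel $K_1$ on $M^{(1)}$,
whose values are Calder\'on--Zygmund operators on $M^{(2)}$, such that
\begin{equation}\label{rep}
\langle T(f\otimes f'),g\otimes g'\rangle
=\iint\langle K_1(x,y)f',g'\rangle\,f(y)\overline{g(x)}\,dy\,dx
\end{equation}
for all test functions with $\supp f\cap\supp g=\varnothing$. Using the
pointwise sense throughout gives the definition of \cite{HLL} adopted in
\cite{CCHL}. Using \eqref{I} throughout gives the integral sense; for conditions
of this type see \cite{J,F}.

We quote five standard results.

\smallskip\noindent
(A) \emph{Volume growth} (\cite{NSW}; see \cite[Section 2.1]{BR}). For $r>0$ and
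$\gamma\geq1$,
\[
\gamma^4V(x,r)\lesssim V(x,\gamma r)\lesssim\gamma^QV(x,r),
\qquad V(x,r)\gtrsim r^Q.
\]
In particular, $\int(1+\rho(x,y)/r)^{-N}dx\lesssim V(y,r)$ when $N>Q$.

\smallskip\noindent
(B) \emph{The Szeg\H{o} projection} $\one_{\{0\}}(L)$ is a Calder\'on--Zygmund
operator in the pointwise sense, with $\varepsilon=1$ (\cite{NRSW}).

\smallskip\noindent
(C) \emph{Time derivatives of the heat kernel} (\cite{NS};
\cite[Theorem 2.1]{BR}). For $l=1,2$, the kernel $K$ of $(r^2L)^le^{-r^2L}$ is
smooth, and for every $N$,
\[
|K(x,y)|+r|(X_1)_yK(x,y)|+r|(X_2)_yK(x,y)|
\lesssim V(y,r)^{-1}(1+\rho(x,y)/r)^{-N}.
\]
The Szeg\H{o} projection causes no difficulty here, since $L$ annihilates its
range.

\smallskip\noindent
(D) \emph{Finite propagation speed} (\cite{Mel}; \cite[Sections 5 and 8]{Str}).
There is $\kappa>0$ such that the kernel of $\cos(s\sqrt L)$ is supported in
$\{\rho(x,y)\leq\kappa s\}$ for all $s>0$.

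\smallskip\noindent
(E) \emph{The one-parameter Calder\'on--Zygmund theorem} (see \cite{GLY}). Let
$\KK,\KK'$ be separable Hilbert spaces. A bounded operator from $L^2(M;\KK)$ to
$L^2(M;\KK')$, whose kernel is Calder\'on--Zygmund in the integral sense for the
operator norm, is bounded between the corresponding $L^p$ spaces for
$1<p<\infty$.

\section{Functional calculus}

Let $J=\Z\cup\{*\}$ and $\HH=L^2(0,\infty)$, and abbreviate $\ell^q(J;\HH)$ to
$\ell^q$. Round brackets $(\cdot,\cdot)$ denote bilinear pairings. Fix
$\sigma>1/2$ and put $\phi(\lambda)=\lambda e^{-\lambda}$. For $\lambda\geq0$,
define $u_j(\lambda)\in\HH$ by
\[
u_j(\lambda)(s)=(1+s)^{-\sigma}\phi(4^j\lambda)^2\cos(2^js\sqrt\lambda)
\quad(j\in\Z),\qquad
u_*(\lambda)=\one_{\{0\}}(\lambda)\,\one_{(0,1)}.
\]
Then $u=(u_j)_{j\in J}$ is a bounded function from $[0,\infty)$ to $\ell^1$. Let
$U_j(x,y)\in\HH$ be the kernel of $u_j(L)$, and put $U=(U_j)_{j\in J}$. Note that
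$U(y,x)=\overline{U(x,y)}$. On the factor $M^{(k)}$ we take $\sigma=\sigma_k$ and
write $u^{(k)}$ and $U^{(k)}$.

For $\theta\in C_0^\infty(0,\infty)$, put $\theta_j=\theta(4^j\cdot)$ when
$j\in\Z$, and $\theta_*=\one_{\{0\}}$. The next lemma is our only use of the
hypotheses on $m$.

\begin{lemma}\label{expand}
Let $m$ satisfy \eqref{con1} and \eqref{con2} with $\sigma_1,\sigma_2>1/2$. There
is a bounded family $(c_{j_1j_2})_{j_1,j_2\in J}$ in
$\HH\otimes\HH=L^2((0,\infty)^2)$ such that, for all $\lambda_1,\lambda_2\geq0$,
\[
\theta_{j_1}(\lambda_1)\theta_{j_2}(\lambda_2)\,m(\lambda_1,\lambda_2)
=\bigl(c_{j_1j_2},\,u^{(1)}_{j_1}(\lambda_1)\otimes u^{(2)}_{j_2}(\lambda_2)\bigr).
\]
\end{lemma}

\begin{proof}
Put $\zeta=\theta/\phi^2$ and, for $j_1,j_2\in\Z$,
\[
G(v_1,v_2)=\zeta(v_1^2)\,\zeta(v_2^2)\,m(4^{-j_1}v_1^2,4^{-j_2}v_2^2).
\]
These functions are uniformly bounded in $W^{(\sigma_1,\sigma_2),2}$. Indeed,
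$\zeta$ is a finite sum of functions $\zeta_l\in C_0^\infty(0,\infty)$ with
$\eta(\cdot/t_l)=1$ on $\supp\zeta_l$ for suitable $t_l$. Each map
$F\mapsto\zeta_l(v^2)F(v^2/t_l)$ is bounded on $W^{\sigma,2}(\R)$, by the chain
rule and interpolation. Now apply the tensor products of these maps to the
functions in \eqref{con1}.

Since $G$ is even in each variable,
\[
G(v_1,v_2)=\pi^{-2}\int_0^\infty\!\!\int_0^\infty
\widehat G(s_1,s_2)\cos(s_1v_1)\cos(s_2v_2)\,ds_1\,ds_2.
\]
Set $v_k=2^{j_k}\sqrt{\lambda_k}$, multiply by $\phi(v_1^2)^2\phi(v_2^2)^2$, and
take $c_{j_1j_2}=\pi^{-2}(1+s_1)^{\sigma_1}(1+s_2)^{\sigma_2}\widehat G$.

If exactly one index is $*$, apply the same argument in one variable to
$m(\cdot,0)$ or $m(0,\cdot)$, using \eqref{con2}, and tensor with $\one_{(0,1)}$.
Finally, take $c_{**}=m(0,0)\one_{(0,1)^2}$.
\end{proof}

In the rest of this section, $r=2^j$ with $j\in\Z$, and
$w_y(x)=1+\rho(x,y)/r$.

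\begin{lemma}\label{wave}
For $N\geq0$ and $s>0$,
\[
\|w_y^N\cos(sr\sqrt L)f\|_2\lesssim(1+s)^N\|w_y^Nf\|_2.
\]
\end{lemma}

\begin{proof}
Let $R=(1+\kappa s)r$ and $E_n=\{x:nR\leq\rho(x,y)<(n+1)R\}$ for $n\geq0$. By (D)
and the bound $\|\cos(sr\sqrt L)\|_{2\to2}\leq1$,
\[
\|\cos(sr\sqrt L)f\|_{L^2(E_n)}\leq\sum_{|n'-n|\leq1}\|f\|_{L^2(E_{n'})}.
\]
Multiply by $(1+n)^N$ and take $\ell^2$ norms in $n$. The claim follows because
$1+n\leq w_y\leq(2+\kappa s)(1+n)$ on $E_n$.
\end{proof}

\begin{lemma}\label{piece}
If $0\leq N<\sigma-1/2$, then
\begin{align}
\|U_j(x,y)\|&\lesssim w_y(x)^{-N}\,V(x,r)^{-1/2}V(y,r)^{-1/2},\label{sup}\\
\|w_y^NU_j(\cdot,y)\|_{L^2(M;\HH)}&\lesssim V(y,r)^{-1/2}.\label{two}
\end{align}
If $h=\rho(y,y')\leq r$, both bounds hold for $U_j(x,y)-U_j(x,y')$ with an
additional factor $h/r$.
\end{lemma}

\begin{proof}
Let $A=\phi(r^2L)$, and let $a_y$ and $b_y$ be the kernels of $A$ and $A^2$ with
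second variable fixed at $y$. By (A) and (C), for every $N\geq0$,
\begin{equation}\label{bump}
\|w_y^Na_y\|_2+\|w_y^Nb_y\|_2\lesssim V(y,r)^{-1/2}.
\end{equation}
The kernel of $A^2\cos(sr\sqrt L)$ is
\[
\Gamma_s(x,y)=\bigl(\cos(sr\sqrt L)b_y\bigr)(x)
=\langle\cos(sr\sqrt L)a_y,a_x\rangle.
\]
The first expression and Lemma \ref{wave} give
$\|w_y^N\Gamma_s(\cdot,y)\|_2\lesssim(1+s)^NV(y,r)^{-1/2}$. Since
$w_y(x)\leq w_y(z)w_x(z)$ for all $z\in M$, the second gives
\begin{equation}\label{gamma}
w_y(x)^N|\Gamma_s(x,y)|
\leq\|w_y^N\cos(sr\sqrt L)a_y\|_2\,\|w_x^Na_x\|_2
\lesssim\frac{(1+s)^N}{V(x,r)^{1/2}V(y,r)^{1/2}}.
\end{equation}
Now $U_j(x,y)(s)=(1+s)^{-\sigma}\Gamma_s(x,y)$, and $(1+s)^{N-\sigma}$ belongs to
$\HH$ when $N<\sigma-1/2$. This proves \eqref{sup} and \eqref{two}.

For the last assertion, integrate the derivative bound in (C) along a horizontal
curve from $y$ to $y'$ of length at most $2h$. This gives \eqref{bump} for
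$a_y-a_{y'}$ and $b_y-b_{y'}$, with the factor $h/r$. Then repeat the argument.
\end{proof}

\begin{proposition}\label{kernel}
Regard $U$ as a kernel with values in $\ell^1$.

\noindent{\rm(i)} If $\sigma>(Q+1)/2$, then $U$ is Calder\'on--Zygmund in the
integral sense.

\noindent{\rm(ii)} If \eqref{sup} holds for some $N>Q$, in particular if
$\sigma>Q+1/2$, then $U$ is Calder\'on--Zygmund in the pointwise sense.
\end{proposition}

\begin{proof}
The component $U_*$ is covered by (B), and the transpose by symmetry. It remains
to sum over $j\in\Z$. Put $h=\rho(y,y')$ and $D_j(x)=U_j(x,y)-U_j(x,y')$.

(i) Choose $\varepsilon\in(0,1)$ and $N$ with $Q/2+\varepsilon<N<\sigma-1/2$. By
\eqref{two}, the Cauchy--Schwarz inequality and (A),
\begin{equation}\label{one}
\int w_y^\varepsilon\|U_j(\cdot,y)\|\lesssim1,\qquad\text{and}\qquad
\int w_y^\varepsilon\|D_j\|\lesssim h/r\quad\text{if }h\leq r.
\end{equation}
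Where $\rho(x,y)\geq\gamma h\geq2h$, both $w_y(x)$ and $w_{y'}(x)$ are at least
$\gamma h/2r$. Use the second bound when $h\leq r$, and the first bound at $y$
and at $y'$ when $h>r$. This gives
\[
\sum_j\int_{\rho(x,y)\geq\gamma h}\|D_j(x)\|\,dx
\lesssim\sum_j\min\Bigl(1,\frac hr\Bigr)\Bigl(\frac r{\gamma h}\Bigr)^\varepsilon
\lesssim\gamma^{-\varepsilon}.
\]
The integral of $\|U_j(\cdot,y)\|$ over $\{R\leq\rho(x,y)\leq2R\}$ is
$O((r/R)^\varepsilon)$ by \eqref{one}. For $r>R$ it is also
$O((V(y,R)/V(y,r))^{1/2})=O((R/r)^2)$, by \eqref{two} and (A). Summing in $j$
completes \eqref{I}.

(ii) Put $d=\rho(x,y)$ and $w=1+d/r$. Choose $\varepsilon\in(0,1)$ with
$(1-\varepsilon)N\geq Q+2\varepsilon$. By (A),
$V(x,r)^{-1/2}V(y,r)^{-1/2}\lesssim w^Q/V(x,r+d)$, so
\[
\|U_j(x,y)\|\lesssim w^{Q-N}/V(x,r+d).
\]
Let $2h\leq d$. Then $\rho(x,y')\sim d$, so $\|D_j(x)\|$ obeys the same bound. If
$h\leq r$, Lemma \ref{piece} with exponent $0$ also gives
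$\|D_j(x)\|\lesssim(h/r)w^Q/V(x,r+d)$. Take the geometric mean of these two
bounds, with weights $1-\varepsilon$ and $\varepsilon$, when $h\leq r$, and use
the first alone when $h>r$. We obtain
\[
\|D_j(x)\|\lesssim\Bigl(\frac hr\Bigr)^\varepsilon\frac{w^{-2\varepsilon}}{V(x,r+d)}
\leq\Bigl(\frac hd\Bigr)^\varepsilon\frac{w^{-\varepsilon}}{V(x,r+d)}.
\]
Both conditions in \eqref{P}, and hence continuity, now follow from
\[
\sum_j\frac{w^{-\varepsilon}}{V(x,r+d)}
\lesssim\frac1{V(x,d)}\Bigl(\sum_{r\leq d}(r/d)^\varepsilon+\sum_{r>d}(d/r)^4\Bigr)
\lesssim\frac1{V(x,d)}.\qedhere
\]
\end{proof}

The last lemma is needed only for the alternative $Q_k=4$ in
Theorem \ref{main}(ii).

\begin{lemma}\label{heis}
If $Q=4$ and $\sigma>3$, then \eqref{sup} holds for some $N>4$.
\end{lemma}

\begin{proof}
After rescaling $t$ we have $P=|z|^2$, and $M$ is the Heisenberg group. By
translation and dilation, we may take $r=1$, $y=0$ and $x=(z,t)$. Then
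$d=\rho(x,0)\sim|z|+|t|^{1/2}$, and by \eqref{gamma} we may assume $d\geq2$. Write
$\Gamma(s)=\Gamma_s(x,0)$.

After the Fourier transform in $t$, the operator $L$ acts on radial functions as
$-\frac14\Delta_z+\tau^2|z|^2-\tau$. Its eigenvalues there are
$(2l+1)|\tau|-\tau$ for $l\geq0$, with eigenfunctions $\ell_l(2|\tau||z|^2)$. The
Laguerre functions $\ell_l$ are orthonormal in $L^2(0,\infty)$ and satisfy
$|\ell_l|\leq\ell_l(0)=1$ (see \cite{Th}). The identity
$2v\ell_l'(v)=(l+1)\ell_{l+1}-\ell_l-l\ell_{l-1}$ gives $|v\ell_l'(v)|\leq l+1$.
Expanding in these eigenfunctions, we get
\[
\Gamma(s)=\frac1{4\pi^2}\sum_{n\geq1}\frac{I_n^+(s)+I_n^-(s)}{n^2},\qquad
I_n^\pm(s)=\int_0^\infty\cos(s\sqrt\lambda)\,g_n^\pm(\lambda)\,e^{\pm i\lambda t/2n}\,d\lambda,
\]
where $g_n^+(\lambda)=\lambda\phi(\lambda)^2\ell_n(\lambda|z|^2/n)$, and $g_n^-$ has
$\ell_{n-1}$ in place of $\ell_n$. Plancherel's theorem in the variable
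$\sqrt\lambda$ gives the first of the bounds
\[
\|I_n^\pm\|_{\HH}\lesssim\min(1,\sqrt n/|z|),\qquad
\|(n+s)^{-1}I_n^\pm\|_{\HH}\lesssim n/|t|.
\]
For the second, first integrate $e^{\pm i\lambda t/2n}$ by parts once, noting that
$|(g_n^\pm)'|\lesssim ne^{-\lambda}$, and then apply Plancherel's theorem to the
cosine and sine terms.

If $|z|\gtrsim d$, use the first bound for all $n$. Otherwise $|t|\gtrsim d^2$, and
we use the second for $n\leq d$ and the first for $n>d$. In both cases,
\[
\|(d+s)^{-1}\Gamma\|_{\HH}\lesssim d^{-2}\log d.
\]
Choose $\delta>0$ with $\sigma(1-\delta)>3$. For $s\leq d^{1-\delta}$, \eqref{gamma}
with $N=5/\delta$ gives $|\Gamma(s)|\lesssim d^{-5}$. For $s\geq d^{1-\delta}$ we have
$(d+s)(1+s)^{-\sigma}\leq2d^{1-\sigma(1-\delta)}$. Hence
$\|U_0(x,0)\|\lesssim d^{-5}+d^{-1-\sigma(1-\delta)}\log d$, which is $O(d^{-N})$
for some $N>4$.
\end{proof}

\section{Proof of Theorem \ref{main}}

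By Section 3, the kernels $U^{(1)}$ and $U^{(2)}$ are Calder\'on--Zygmund in the
integral sense under the hypotheses of (i), and in the pointwise sense under
those of (ii). We treat the two senses together, and identify the dual of
$\ell^1$ with $\ell^\infty$.

\begin{lemma}\label{scalar}
Suppose that $U$ is Calder\'on--Zygmund in either sense. For $b\in\ell^\infty$, put
$F_b(\lambda)=(b,u(\lambda))$. Then $F_b(L)$ is a Calder\'on--Zygmund operator in
the same sense, its kernel is $(b,U(x,y))$, and
$\|F_b(L)\|_{CZ}\lesssim\|b\|_{\ell^\infty}$.
\end{lemma}

\begin{proof}
We have $\|F_b\|_\infty\lesssim\|b\|$, and $(b,U)$ inherits the bounds of $U$. When
$b$ has only one nonzero entry, Fubini's theorem identifies $(b,U)$ as the kernel.
In general, the partial sums over $J$ converge boundedly and pointwise to $F_b$.
So the operators converge strongly, while the kernels converge in
$L^1_{\rm loc}$ off the diagonal by dominated convergence.
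\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a real $\theta\in C_0^\infty(0,\infty)$ such that $\sum_{j\in J}\theta_j^2=1$ on
$[0,\infty)$.

\emph{The kernel conditions.} Apply Lemma \ref{expand} with $\theta^2$ in place of
$\theta$. The formula
\[
(\mathcal Cv)_{j_2}(s_2)=\sum_{j_1\in J}\int_0^\infty c_{j_1j_2}(s_1,s_2)\,v_{j_1}(s_1)\,ds_1
\]
defines a bounded map $\mathcal C:\ell^1\to\ell^\infty$, and summing over $j_1,j_2$
gives
\[
m(\lambda_1,\lambda_2)=\bigl(\mathcal Cu^{(1)}(\lambda_1),u^{(2)}(\lambda_2)\bigr).
\]
By Lemma \ref{scalar} on $M^{(2)}$, the map $\Phi(v)=F_{\mathcal Cv}(L_2)$ is bounded
and linear from $\ell^1$ to the Calder\'on--Zygmund operators on $M^{(2)}$.
Therefore
\[
K_1(x,y)=\Phi\bigl(U^{(1)}(x,y)\bigr)
\]
is a Calder\'on--Zygmund kernel with values in that space.

To check \eqref{rep}, let $b\in\ell^\infty$ represent the functional
$v\mapsto\langle\Phi(v)f',g'\rangle$. Then
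$\langle m(\lambda_1,L_2)f',g'\rangle=(b,u^{(1)}(\lambda_1))$. By the spectral theorem,
the left side of \eqref{rep} is $\langle F_b(L_1)f,g\rangle$. By Lemma \ref{scalar}
on $M^{(1)}$, this equals the right side. The argument is symmetric in the two
factors.

\emph{The $L^p$ bound.} Let $\KK$ be a separable Hilbert space. By the spectral
theorem, $f\mapsto u(L)f$ is bounded from $L^2(M;\KK)$ to
$L^2(M;\ell^2\otimes\KK)$. Its kernel $U(x,y)\otimes I$ is Calder\'on--Zygmund in
the integral sense, because the $\ell^2$ norm is at most the $\ell^1$ norm. By (E)
it is bounded on $L^p$.

Apply this in the first variable with $\KK=\C$, and then in the second with
$\KK=\ell^2$. Writing $S_{j_1j_2}=u^{(1)}_{j_1}(L_1)\otimes u^{(2)}_{j_2}(L_2)$ and
\[
Sf=\Bigl(\sum_{j_1,j_2\in J}\|S_{j_1j_2}f\|_{\HH\otimes\HH}^2\Bigr)^{1/2},
\]
we obtain $\|Sf\|_p\lesssim\|f\|_p$ for $1<p<\infty$.

Put $\Theta_{j_1j_2}=\theta_{j_1}(L_1)\otimes\theta_{j_2}(L_2)$. Lemma \ref{expand},
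applied to $m$ and to the constant function $1$, shows that almost everywhere
\[
|T\Theta_{j_1j_2}f|\lesssim\|S_{j_1j_2}f\|_{\HH\otimes\HH},\qquad
|\Theta_{j_1j_2}g|\lesssim\|S_{j_1j_2}g\|_{\HH\otimes\HH}.
\]
Since $\sum\Theta_{j_1j_2}^2=I$, for $f\in L^2\cap L^p$ and $g\in L^2\cap L^{p'}$ we get
\[
|\langle Tf,g\rangle|
=\Bigl|\sum_{j_1,j_2}\langle T\Theta_{j_1j_2}f,\Theta_{j_1j_2}g\rangle\Bigr|
\lesssim\int_{\widetilde M}Sf\cdot Sg\lesssim\|f\|_p\|g\|_{p'}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{counter}}

We work on $M=M^{(1)}$ and put $\sigma=\sigma_1$. Write $z=\alpha+i\beta$ and
$v=(\beta,t)$. We shall construct waves that travel a distance comparable to $R$
but remain in a set of measure $O(R^2)$, whereas balls of radius $R$ have measure
at least $cR^Q$.

\begin{proof}
\emph{Step 1: the waves.} Here
$2\bar Z=\partial_\alpha+i\partial_\beta-i\alpha^{\nu-1}\partial_t$. The unitary Fourier
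transform in $v$ turns $L$ into the family of operators on $L^2(\R)$
\[
L_\xi=\tfrac14\bigl(-\partial_\alpha^2+q^2-q'\bigr),\qquad
q(\alpha)=\xi_2\alpha^{\nu-1}-\xi_1.
\]
For $\xi_2<0$, the potential is $q^2+|q'|$, which is nonnegative and tends to
infinity. So the lowest eigenvalue $\Lambda(\xi)$ is positive and simple. The form
domain is independent of $\xi$. Hence $\Lambda(\xi)$ and the positive normalised
eigenfunction $e_\xi\in L^2(\R)$ depend smoothly on $\xi$
\cite[Chapter VII, \S4]{Ka}.

Fix $\xi_2=-1$ and let $\xi_1\to\infty$. At each $\alpha$, either $|q|\geq\xi_1/2$ or
$|q'|\geq(\xi_1/2)^{(\nu-2)/(\nu-1)}$. As $\nu>2$, it follows that
$\Lambda(\xi)\to\infty$. So at some point the gradient $\omega=\nabla\Lambda$ has
$\omega_1>0$. Choose $\chi\in C_0^\infty(\{\xi_2<0\})$ with $\|\chi\|_2=1$ and
$|\nabla\Lambda-\omega|\leq\omega_1/10$ on $\supp\chi$. For integers $n\geq0$, define
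unit vectors $f_n\in L^2(M)$ by
\[
\widehat f_n(\alpha,\xi)=e^{-in\Lambda(\xi)}\chi(\xi)e_\xi(\alpha).
\]
Multiplication by $v$ corresponds to $i\nabla_\xi$, so
$\|(v-n\omega)f_n\|_2\leq n\omega_1/10+C$. For large $n$, the $L^2$ norm of $f_n$ on
$\{|v-n\omega|\geq n\omega_1/2\}$ is therefore at most $1/4$. Its norm on
$\{|\alpha|>B\}$ does not depend on $n$, and is at most $1/4$ for a suitable fixed
$B$. Thus, for large integers $R$ and $R\leq n\leq2R$, we have
$\|f_n\|_{L^2(E_R)}\geq1/2$, where
\[
E_R=\{|\alpha|\leq B,\ \beta\geq\omega_1R/2,\ |v|\leq3|\omega|R\},
\qquad|E_R|\lesssim R^2.
\]

Choose $\varphi\in C_0^\infty(M)$ with $\|\varphi-f_0\|_2\leq1/4$. Choose
$\psi\in C_0^\infty(0,\infty)$ with $0\leq\psi\leq1$ and $\psi=1$ on $\Lambda(\supp\chi)$,
and put $F_n(\lambda)=\psi(\lambda)e^{-in\lambda}$. Since $F_n(L)f_0=f_n$,
\begin{equation}\label{lower}
\|F_n(L)\varphi\|_{L^2(E_R)}\geq1/4\qquad(R\leq n\leq2R).
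\end{equation}

\emph{Step 2: the contradiction.} Let $\mathcal W$ be the Banach space of functions
in $W^{\sigma,2}(\R)$ supported in $\supp\psi$. For $F\in\mathcal W$, the function
$m(\lambda_1,\lambda_2)=F(\lambda_1)$ satisfies \eqref{con1} and \eqref{con2} for every
$\sigma_2$, and $m(L_1,L_2)=F(L)\otimes I$. Suppose that all these operators are
product Calder\'on--Zygmund operators in the pointwise sense.

With $r=1$ in the proof of Lemma \ref{piece}, we have
$F(L)\varphi(x)=\langle(F/\phi)(L)\varphi,a_x\rangle$. This is continuous in $x$, and
for each $x$ it is a bounded functional of $F\in\mathcal W$. Take $f'=g'$ of norm $1$
in \eqref{rep}. The size condition on $K_1$ gives
\[
|F(L)\varphi(x)|\leq C_F\int\frac{|\varphi(y)|}{V(x,y)}\,dy\qquad(x\notin\supp\varphi).
\]
The distance $\rho$ dominates the difference of the $\beta$ coordinates. So there is
$R_0$, independent of $F$, such that $\rho(x,y)\gtrsim R$ whenever $R\geq R_0$,
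$x\in E_R$ and $y\in\supp\varphi$. By (A), $V(x,y)\gtrsim R^Q$ for these points. The
uniform boundedness principle now yields
\begin{equation}\label{upper}
|F(L)\varphi(x)|\leq CR^{-Q}\|F\|_{W^{\sigma,2}}
\qquad(F\in\mathcal W,\ R\geq R_0,\ x\in E_R).
\end{equation}

For any scalars $c_n$,
\[
\Bigl\|\sum_{n=R}^{2R}c_nF_n\Bigr\|_{W^{\sigma,2}}
\lesssim R^\sigma\Bigl(\sum_n|c_n|^2\Bigr)^{1/2}.
\]
This follows from the Leibniz rule and Parseval's identity for integer $\sigma$, and
by interpolation in general. Insert these sums into \eqref{upper} and take the
supremum over unit vectors $(c_n)$. We get
\[
\sum_{n=R}^{2R}|F_n(L)\varphi(x)|^2\lesssim R^{2\sigma-2Q}\qquad(x\in E_R).
\]
Integrating over $E_R$ and using \eqref{lower} gives $R\lesssim R^{2\sigma-2Q+2}$ for
all large $R$. Hence $\sigma\geq Q-1/2$, contrary to the hypothesis.
\end{proof}

\begin{remark}
Section 2 of \cite{CCHL} displays the formula $X_1^*X_1+X_2^*X_2$ for $\Box_b$,
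although the paper works with the Szeg\H{o} projection and the estimates for
$\bar Z^*\bar Z$. The counterexample also applies to that sum of squares. Its fibres
are $\frac14(-\partial_\alpha^2+q^2)$, and these are at least $L_\xi/2$ for $\xi_2<0$,
because $-\partial_\alpha^2+q^2\geq|q'|$. So the lowest eigenvalue again tends to
infinity with $\xi_1$. The heat kernel bounds for that operator are in \cite{NS1},
and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR}
A. Boggess and A. Raich, Heat kernels, smoothness estimates, and exponential decay,
\textit{J. Fourier Anal. Appl.} \textbf{19} (2013), 180--224; arXiv:1004.0193.

\bibitem{CGT}
J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for
functions of the Laplace operator, and the geometry of complete Riemannian manifolds,
\textit{J. Differential Geom.} \textbf{17} (1982), 15--53.

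\bibitem{CCHL}
P. Chen, M.G. Cowling, G. Hu and J. Li, Marcinkiewicz multipliers associated with the
Kohn Laplacian on the Shilov boundary of the product domain in $\C^{2n}$,
arXiv:2011.13260. All statements and numbering cited here refer to the arXiv text.

\bibitem{CDLWY}
P. Chen, X.T. Duong, J. Li, L.A. Ward and L. Yan, Marcinkiewicz-type spectral
multipliers on Hardy and Lebesgue spaces on product spaces of homogeneous type,
\textit{J. Fourier Anal. Appl.} \textbf{23} (2017), 21--64.

\bibitem{CL}
Y. Colin de Verdi\`ere and C. Letrouit, Propagation of well-prepared states along
Martinet singular geodesics, arXiv:2105.03305.

\bibitem{F}
R. Fefferman, Calder\'on--Zygmund theory for product domains: $H^p$ spaces,
\textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{83} (1986), 840--843.

\bibitem{GLY}
L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions
on spaces of homogeneous type, \textit{Math. Scand.} \textbf{104} (2009), 296--310.

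\bibitem{GS}
R. Gundy and E.M. Stein, $H^p$ theory for the poly-disc,
\textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{76} (1979), 1026--1029.

\bibitem{HLL}
Y. Han, J. Li and C.-C. Lin, Criterion of the $L^2$ boundedness and sharp endpoint
estimates for singular integral operators on product spaces of homogeneous type,
\textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{16} (2016), 845--907.

\bibitem{J}
J.-L. Journ\'e, Calder\'on--Zygmund operators on product spaces,
\textit{Rev. Mat. Iberoamericana} \textbf{1} (1985), 55--91.

\bibitem{Ka}
T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KW}
C. Kriegler and L. Weis, Spectral multiplier theorems and averaged $R$-boundedness,
arXiv:1407.0194.

\bibitem{Ma}
A. Martini, Spectral multipliers on Heisenberg--Reiter and related groups,
arXiv:1212.0775.

\bibitem{Mel}
R. Melrose, Propagation for the wave group of a positive subelliptic second-order
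differential operator, in \textit{Hyperbolic Equations and Related Topics},
Academic Press, 1986, 181--192.

\bibitem{NRSW}
A. Nagel, J.-P. Rosay, E.M. Stein and S. Wainger, Estimates for the Bergman and
Szeg\H{o} kernels in $\C^2$, \textit{Ann. of Math. (2)} \textbf{129} (1989), 113--149.

\bibitem{NS}
A. Nagel and E.M. Stein, The $\Box_b$-heat equation on pseudoconvex manifolds of finite
type in $\C^2$, \textit{Math. Z.} \textbf{238} (2001), 37--88.

\bibitem{NS1}
A. Nagel and E.M. Stein, On the product theory of singular integrals,
\textit{Rev. Mat. Iberoamericana} \textbf{20} (2004), 531--561.

\bibitem{NSW}
A. Nagel, E.M. Stein and S. Wainger, Balls and metrics defined by vector fields. I.
Basic properties, \textit{Acta Math.} \textbf{155} (1985), 103--147.

\bibitem{Si}
A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation,
\textit{Math. Z.} \textbf{247} (2004), 643--662.

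\bibitem{Str}
B. Street, The $\Box_b$ heat equation and multipliers via the wave equation,
\textit{Math. Z.} \textbf{263} (2009), 861--886; arXiv:0805.1291.

\bibitem{Th}
S. Thangavelu, \textit{Lectures on Hermite and Laguerre Expansions},
Princeton University Press, 1993.

\end{thebibliography}
\end{document}
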